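# On Linear Covers of Algebraic Semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the structure theorems of Chevalley and Rosenlicht to all algebraic semigroups. Every algebraic semigroup is a quotient of one with the same maximal subgroups, whose connected components are affine over abelian varieties. It is also a quotient of a closed subsemigroup of $\mathrm{Mat}_n\times Q$, where $Q$ is assembled from finitely many commutative algebraic groups. In particular, the quotients of linear algebraic semigroups are exactly the algebraic semigroups whose subgroups are affine.

## 1 Introduction

Two classical theorems reduce a connected algebraic group $G$ to linear and commutative groups. Chevalley's theorem gives a connected affine normal subgroup $G_{\rm aff}$ such that $G/G_{\rm aff}$ is an abelian variety. Rosenlicht's theorem presents $G$ as a quotient of $G_{\rm aff}\times G_{\rm ant}$, where the central subgroup $G_{\rm ant}$ is *anti-affine*, that is, its regular functions are constant (see [BSU13]).

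Linear algebraic semigroups have an extensive theory [Pu88, Re05], and one would like a similar reduction to them. For irreducible monoids it is provided by work of Rittatore and Brion [Ri07, BRi07, Br08, Br14], which relies on the density of the unit group. Brion also classified the semigroup laws on irreducible curves and on complete irreducible varieties, and raised the problem of describing the laws on an arbitrary variety [Br14]. For general algebraic semigroups, the results in the literature concern idempotents, the smallest ideal, and powers of a single element [Br14, Br14b, BRe14].

The difficulty is that semigroups contain arbitrary geometry. Every variety carries the law $xy=x$. Every morphism $X\times Y\to Z$ is part of a law on $X\sqcup Y\sqcup Z\sqcup\{0\}$, all other products being $0$. Every action of a group $G$ on a variety $X$ is part of a law on $G\sqcup X$. Thus one cannot embed all algebraic semigroups in objects built from matrices and commutative groups. Nor can one reduce, as for groups, to a single connected component.

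In this article we show that both classical theorems hold for every algebraic semigroup $S$, once embeddings are replaced with covers.

- *$S$ is a quotient of an algebraic semigroup whose connected components are affine over abelian varieties.* The cover has Zariski local sections, and it has the same maximal subgroups and the same regular $\mathcal J$-classes as $S$ (Theorem 2).
- *$S$ is a quotient of a linear algebraic semigroup if and only if its subgroups are affine* (Corollary 1).
- *$S$ is a quotient of a closed subsemigroup of $\mathrm{Mat}_n\times Q$*, where the connected components of $Q$ are anti-affine groups and the law of $Q$ is given by group homomorphisms (Theorem 3).

The variety $S$ may be disconnected, singular and not quasiprojective, and the characteristic is arbitrary.

The proofs study long products. Section 2 shows that such products factor through idempotents, and that suitable parts of $S$ lying between two idempotents are affine over abelian varieties. Hence a factor with enough suitable factors on both sides influences the product only through linear and abelian data. Section 3 turns this pointwise statement into a morphism by a rigidity argument. It then builds a cover that remembers boundedly many factors, and only the linear and abelian data of the others. This construction is a geometric form of the Karnofsky–Rhodes expansion of finite semigroups (see [MRS11]), and its use is modelled on the theorem of Pin, Straubing and Thérien on unambiguous products [PST88]. Section 4 contains the structure theorems.

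Our covers are usually disconnected, and we do not know whether an irreducible semigroup has an irreducible cover of the same kind. We obtain no bound on $n$, and we do not treat rationality questions.

**Notation and conventions.** The ground field $k$ is algebraically closed. Varieties are reduced, separated and of finite type, and points are closed unless stated otherwise. *Component* means connected component. An *algebraic semigroup* is a variety with an associative law that is a morphism. Homomorphisms are morphisms, subgroups are locally closed, and a *quotient* is the target of a surjective homomorphism. We often use the fact that if a composite $g\circ f$ of morphisms of varieties is affine, then so is $f$.

In a monoid $N$, we say that $x$ is *below* $y$ if $x\in NyN$. The associated equivalence classes are the *$\mathcal J$-classes*; those containing an idempotent are *regular*. Finite monoids are *stable*: if $x$ and $xy$ are $\mathcal J$-equivalent, then $xN=xyN$, and symmetrically (see [RS09]). In particular, if $e,f$ are $\mathcal J$-equivalent idempotents of a finite monoid and $e\in fNf$, then $e=f$.

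We use the following results of [Br14], and the linearity of affine algebraic monoids [Pu88, Thm. 3.15].

- **(B1)** Every nonempty algebraic semigroup $T$ has an idempotent $e$ such that $eTe$ is a group. Idempotents lift along surjective homomorphisms (Props. 1 and 4, Cor. 1).
- **(B2)** The unit group of an algebraic monoid $N$ is an algebraic group, open in $N$. There is a unique irreducible component $N^o$ through $1$. It is a submonoid, and its unit group is the neutral component of that of $N$ (Thm. 1, Props. 2 and 6).
- **(B3)** If an irreducible algebraic monoid $N$ is not a group, there is a homomorphism of monoids $\lambda:(\mathbb A^1,\times)\to N$ with $\lambda(0)\neq1$ (Prop. 3, Cor. 4).

Throughout, $S$ is an algebraic semigroup and $M=S\sqcup\{1\}$ is obtained by adjoining an isolated neutral element. The components of $M$ form a finite monoid $F$, and $\pi:M\to F$ is the natural homomorphism. No element of $F$ other than $1$ has a one-sided inverse. For a $\mathcal J$-class $J$ of $F$, we put $M_J=\pi^{-1}(J)$. The maximal subgroup at an idempotent $e$, that is, the unit group of $eMe$, is denoted by $G_e$.

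## 2 Idempotents and components

### 2.1 Long products

This subsection contains two finiteness results. For linear semigroups they are known: see [Reu80, Ok98] for the first and [Pu88, Chap. 3] for the second.

**Lemma 1.** *Let $f:T\times X\to Y$ be a morphism of varieties. The set of $t\in T$ such that $f(t,\cdot)$ is dominant is open.*

*Proof.* Let $Y_1$ be an irreducible component of $Y$, and $Y_1'$ the complement of the other ones. The closure of $f(t,X)$ contains $Y_1$ if and only if there are an irreducible component $X_1$ of $X$ and a point $x\in X_1$ such that $f(t,x)\in Y_1'$ and the fiber of $f(t,\cdot)|_{X_1}$ has dimension at most $\dim X_1-\dim Y_1$ at $x$. By semicontinuity of fiber dimension, these conditions define an open subset of $T\times X_1$. Its image in $T$ is open. ∎

Define the *type* of $x\in M$ as the function assigning to $d$ the number of $d$-dimensional irreducible components of $\overline{xM}$. There are finitely many types. If $x\in yM$ has the same type as $y$, then $\overline{xM}=\overline{yM}$, by descending induction on $d$.

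**Proposition 1.** *There is an integer $N$ such that, for all $s_1,\dots,s_N\in M$, some product $s_is_{i+1}\cdots s_j$ with $i\le j$ lies in a subgroup.*

*Proof.* An element $u$ lies in a subgroup if and only if $uy=yu$ and $uyu=u$ for some $y$. This is a first-order condition. If the statement fails, the compactness theorem gives, after an algebraically closed extension of $k$, an infinite sequence $s_1,s_2,\dots$ such that no product $s_js_{j-1}\cdots s_i$ lies in a subgroup. By Ramsey's theorem, we may discard an initial segment and group the remaining terms into consecutive blocks, with products $b_1,b_2,\dots$, so that all $b_n\cdots b_m$ with $n\ge m$ have the same type. Then
$$\overline{b_n\cdots b_mM}=\overline{b_nM}=:Y_n .$$

By Lemma 1, the set $D_m=\{t\in M\mid b_mtM\text{ is not dense in }Y_m\}$ is closed. We have $b_n\notin D_{n+1}$. The sequence $D_1\cap\dots\cap D_n$ is eventually constant, so $b_n\notin D_m$ for some $m\le n$. Put $u=b_n\cdots b_m$ and $Y=\overline{uM}=Y_n$. Since $b_mY_n$ is dense in $Y_m$, the set $uY$ is dense in $Y$.

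We conclude by an argument adapted from [BRe14]. The closure $\langle u\rangle$ of the set of positive powers of $u$ is a commutative semigroup that maps $Y$ to itself. By Lemma 1,
$$T=\{t\in\langle u\rangle\mid tY\text{ is dense in }Y\}$$
is an open subsemigroup containing $u$. Choose an idempotent $e\in T$ such that $eTe$ is a group. Then $e$ acts on $Y$ by a dominant idempotent map, hence as the identity. Since $u\in Y$, we get $u=eu=eue\in eTe$, a contradiction. ∎

**Proposition 2.** *There is a finite set $\mathcal E$ of idempotents of $M$ with the following property: every idempotent $f$ can be written $f=ya$, where $e=ay$ belongs to $\mathcal E$, $a\in eM$ and $y\in Me$.*

*Proof.* For an idempotent $e$, the set $O_e=\{x\mid e\in MxM\}$ is open. Indeed, it is the union over $a\in eM$ and $y\in Me$ of the sets $\{x\mid axy\in G_e\}$, which are open by (B2).

Let $f\in O_e$ be an idempotent of the same type as $e$. Write $e=ay$ with $a\in eMf$ and $y\in fMe$. Then $ya$ is an idempotent of $fMf$, and left multiplication by $a$ is an isomorphism $yaM\to eM$. So $ya$ has the type of $f$, whence $yaM=fM$ and $f=yaf=ya$. Finally, the idempotents of a given type form a quasi-compact set, covered by the $O_e$ with $e$ of that type. ∎

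### 2.2 The Albanese homomorphism

We now attach an abelian variety to each component of $M$, and show that the resulting homomorphism is affine on certain closed subsets.

Let $\mathcal V$ be the class of abelian varieties each of whose simple factors is isogenous to a factor of $G/G_{\rm aff}$, for some connected subgroup $G$ of $S$. It is closed under products and abelian subvarieties. If all subgroups of $S$ are affine, then $\mathcal V$ contains only the zero abelian variety.

**Lemma 2.** *Let $X,Y$ be connected varieties.*

(i) *Every morphism $f$ from $X\times Y$ to an abelian variety satisfies*
$$f(x,y)+f(x',y')=f(x,y')+f(x',y).\tag{1}$$

(ii) *There is a morphism $\alpha_X:X\to A(X)$, with $A(X)\in\mathcal V$, through which every morphism from $X$ to a member of $\mathcal V$ factors uniquely. Moreover, $\alpha_X\times\alpha_Y$ has this property for $X\times Y$.*

*Proof.* (i) For irreducible $X,Y$ this is a theorem of Weil [La59, Chap. II, §1]. The difference of the two sides of (1) is additive along chains $x,x',x''$ and along chains $y,y',y''$. So the general case follows by connectedness.

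(ii) Fix $x_0\in X$, and consider morphisms $f:X\to B$ with $B\in\mathcal V$ and $f(x_0)=0$. Let $A_0$ be the product of the Albanese varieties [Se58] of the irreducible components of $X$. Then $f$ induces a homomorphism $f_*:A_0\to B$. By connectedness, $f_*$ determines $f$, and $f(X)\subseteq f_*(A_0)$.

Choose $f$ so that the scheme-theoretic kernel of $f_*$ is minimal, and replace $B$ with $f_*(A_0)$. For any other $g$, minimality applied to $(f,g)$ gives $\ker f_*\subseteq\ker g_*$. Hence $g$ factors uniquely through $f$. The assertion on products follows from (i). ∎

By Lemma 2, the disjoint union $A$ of the $A(V)$, where $V$ runs over the components of $M$, has a unique structure of algebraic monoid for which
$$\alpha:M\longrightarrow A$$
is a homomorphism. Clearly $\pi$ factors through $\alpha$. We write the law of $A$ multiplicatively, and the group law of each $A(V)$ additively.

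The next lemma is a known property of attracting sets (see [Dr13]).

**Lemma 3.** *If the monoid $(\mathbb A^1,\times)$ acts on a variety $X$, then the morphism $p:X\to X$, $x\mapsto0\cdot x$, is affine.*

*Proof.* The action preserves each irreducible component, and hence lifts to the normalization. A variety whose normalization is affine is itself affine, so we may assume that $X$ is normal. By [Su74], $X$ is covered by $\mathbb G_m$-stable affine open subsets $O$. If $0\cdot x\in O$, then $t\cdot x\in O$ for some $t\ne0$, so $x\in O$. Thus $p^{-1}(O)$ consists of the $x\in O$ such that $t\cdot x$ has a limit in $O$ as $t\to0$. This is the zero set in $O$ of the eigenfunctions of negative weight, so it is affine. ∎

Let $e,f$ be idempotents such that $\pi(e)$ and $\pi(f)$ lie in the same $\mathcal J$-class $J$ of $F$. We define a closed subvariety of $M$ by
$$W(e,f)=eMf\cap M_J .$$

**Proposition 3.** *The restriction of $\alpha$ to $W(e,f)$ is an affine morphism.*

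*Proof.* Let $K,K'$ be the components containing $e,f$.

**Step 1:** we treat the case where $G=eKe$ and $fK'f$ are groups. The morphism $K\to G\to G/G_{\rm aff}$ factors through $\alpha$, and its restriction to $G$ is affine. So $\alpha|_G$ is affine.

Let $Z$ be a nonempty intersection of $W(e,f)$ with a component of $M$, and let $w\in Z$. By stability, there is $y\in fMe$ with $\pi(wy)=\pi(e)$. Then $\pi(yw)$ is an idempotent of $\pi(f)F\pi(f)$, and it lies in $J$ since $\pi(wyw)=\pi(w)$. Hence $\pi(yw)=\pi(f)$, and $yw$ belongs to the group $fK'f$.

Right multiplication by $y$ maps $Z$ to $G$. It is a closed immersion, because $(zy)w(yw)^{-1}=z$ for $z\in Z$. Thus $z\mapsto\alpha(z)\alpha(y)$ is affine on $Z$, and so is $\alpha$.

**Step 2:** the general case. Consider the connected monoid $N=eKe$. If $N^o$ is a group, it is open and closed in $N$ by (B2), so $N$ is a group. Otherwise, (B3) gives $\lambda:\mathbb A^1\to N$ with $\lambda(1)=e$ and $e_1=\lambda(0)\ne e$. By Lemma 3, the maps $eM\to e_1M$ and $Me\to Me_1$ given by multiplication by $e_1$ are affine. Also, $e_1Ke_1\subsetneq eKe$.

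By noetherian induction, we obtain an idempotent $e_0\in eKe$ such that $e_0Ke_0$ is a group and $eM\to e_0M$ is affine. Choose $f_0\in fK'f$ symmetrically. The map $w\mapsto e_0wf_0$ from $eMf$ to $e_0Mf_0$ is affine and commutes with $\pi$. By Step 1, $w\mapsto\alpha(e_0)\alpha(w)\alpha(f_0)$ is affine on $W(e,f)$. Hence so is $\alpha$. ∎

### 2.3 Affine hulls

We need a relative version of the local finiteness of the regular representation.

**Proposition 4.** *Let $\beta:M\to B$ be a homomorphism of algebraic monoids, and $\mathcal F$ a coherent subsheaf of $\mathcal B=\beta_*\mathcal O_M$. There is a quasi-coherent subalgebra $\mathcal C\subseteq\mathcal B$ of finite type containing $\mathcal F$, such that $L=\operatorname{Spec}_B\mathcal C$ is an algebraic monoid and the maps $M\to L\to B$ are homomorphisms.*

*Proof.* Sections of $\mathcal B^{\boxtimes n}$ over an open subset of $B^n$ are regular functions on its preimage in $M^n$. Let $\mathcal H\subseteq\mathcal B^{\boxtimes3}$ be the coherent subsheaf generated by the functions $\varphi(x_1x_2x_3)$, where $\varphi$ is a local section of $\mathcal F$.

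There is a smallest quasi-coherent subsheaf $\mathcal G\subseteq\mathcal B$ such that $\mathcal H\subseteq\mathcal B\boxtimes\mathcal G\boxtimes\mathcal B$, and it is coherent. Indeed, for an affine open subset $O$, let $\mathcal G(O)$ be spanned by the elements $(\lambda\otimes\mathrm{id}\otimes\lambda')(h)$. Here $O',O''$ run over a finite affine cover of $B$, $h\in\mathcal H(O'\times O\times O'')$, and $\lambda,\lambda'$ are linear forms on $\mathcal B(O'),\mathcal B(O'')$. This module is finitely generated, and its formation commutes with localization on $O$. Setting $x_1=x_3=1$ shows that $\mathcal F\subseteq\mathcal G$.

Let $\mathcal K$ be the sheaf of sections $\psi$ of $\mathcal B$ such that $\psi(xy)$ is a section of $\mathcal G\boxtimes\mathcal B$. It is the kernel of a map $\mathcal B\to m_*((\mathcal B/\mathcal G)\boxtimes\mathcal B)$, where $m$ is the law of $B$. External tensor products over $k$ are exact and commute with direct images. Hence a section $h$ of $\mathcal B^{\boxtimes3}$ lies in $\mathcal B\boxtimes\mathcal K\boxtimes\mathcal B$ if and only if $h(x_1,x_2x_3,x_4)$ lies in $\mathcal B\boxtimes\mathcal G\boxtimes\mathcal B\boxtimes\mathcal B$.

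This holds for the generators of $\mathcal H$, which satisfy $h(x_1,x_2x_3,x_4)=h(x_1,x_2,x_3x_4)$. By minimality, $\mathcal G\subseteq\mathcal K$. Together with the symmetric argument, this shows that for each section $\psi$ of $\mathcal G$, the function $\psi(xy)$ lies in
$$(\mathcal G\boxtimes\mathcal B)\cap(\mathcal B\boxtimes\mathcal G)=\mathcal G\boxtimes\mathcal G .$$
Let $\mathcal C$ be the subalgebra generated by $\mathcal G$. The law of $M$ then induces a morphism $L\times L\to L$. It is a monoid law because $M\to L$ is dominant. ∎

## 3 Construction of covers

### 3.1 Rigidity

If each member of a family of morphisms factors through a given dominant morphism, the family need not do so. An example is $\mathbb A^1\times\mathbb G_m\to\mathbb P^1$, $(t,v)\mapsto[t:v]$, with the inclusion $\mathbb G_m\to\mathbb A^1$. We prove two substitutes, which will be applied in succession.

**Lemma 4.** *Let $r:V\to Y$ be a dominant morphism of varieties, $T$ and $B$ varieties, and $W$ a scheme affine over $B$. Let $f:T\times V\to W$ be a morphism. Assume that the composite $T\times V\to B$ factors through $T\times Y$, and that each $f(t,\cdot)$ factors through $Y$. Then $f$ factors through $T\times Y$.*

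*Proof.* Put $\mathcal Q=r_*\mathcal O_V/\mathcal O_Y$. Let $\varphi$ be a function on the preimage in $W$ of an affine open subset of $B$, and let $\Omega$ be the preimage of that subset in $T\times Y$. The class of $f^*\varphi$ is a section of $\mathcal O_T\boxtimes\mathcal Q$ over $\Omega$ that vanishes on each fiber $\{t\}\times Y$. It suffices to show that this section is zero.

We may assume that $T,Y$ are affine and that $\Omega$ is defined by $h\neq0$. Write the section as $\xi/h^m$, where $\xi\in\mathcal O(T)\otimes Q_0$ for a finitely generated submodule $Q_0\subseteq\mathcal Q(Y)$. Each $\xi(t)$ is killed by a power of $h(t,\cdot)$. By primary decomposition of $0\subseteq Q_0$, there is an integer $n$ such that, for any $g\in\mathcal O(Y)$, an element of $Q_0$ killed by a power of $g$ is killed by $g^n$. So $h^n\xi$ vanishes at every $t$. As $T$ is reduced, $h^n\xi=0$. ∎

**Lemma 5.** *Let $r:V\to B$ be a morphism of varieties, and $W=\operatorname{Spec}_Br_*\mathcal O_V$. Let $f:T\times V\to Z$ be a morphism of varieties such that each $f(t,\cdot)$ factors through $W$. Let $g:X\to V$ and $p:X\to Y$ be morphisms of varieties, where $p$ is dominant and $X\to V\to W$ factors through $p$. Then $f\circ(\mathrm{id}\times g)$ factors through $T\times Y$.*

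*Proof.* Factorizations over open subsets of $T\times Y$ are unique, so it suffices to construct one near a given point $(t,y)$.

The scheme $W$ has a basis of affine open subsets $W'$ whose preimages $V'$ satisfy $\mathcal O(V')=\mathcal O(W')$. Choose such a $W'$ containing the image of $y$, and small enough that $f(t,V')$ lies in an affine open subset $Z'$ of $Z$. Replace $V$ with $V'$, $Y$ with an affine neighborhood of $y$ mapping to $W'$, and $X$ with its preimage. Then
$$g^*\mathcal O(V)\subseteq\mathcal O(Y)\subseteq\mathcal O(X).$$
We may also assume that $T$ is affine and that all its irreducible components contain $t$.

Let $T_n$ be the $n$th infinitesimal neighborhood of $t$. Put $R=\mathcal O(T\times Y)$, let $I$ be the ideal of $\{t\}\times Y$, and set
$$R'=(1+I)^{-1}R,\qquad\widehat R=\varprojlim\ \mathcal O(T_n)\otimes\mathcal O(Y).$$
The ring $\widehat R$ is faithfully flat over $R'$. The restrictions of $f$ to the $T_n\times V$ take values in $Z'$, and so define a homomorphism $\mathcal O(Z')\to\widehat R$, $z\mapsto\hat z$.

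We claim that $\hat z\in R'$. Let $K$ be the residue field of a generic point of $Y$, and $K'$ that of a point of the scheme $X$ above it. The pull-back of $z$ to $T_{K'}$ is regular near $t$. Hence $b\hat z=a$ in $\varprojlim\mathcal O(T_n)\otimes K'$ for some $a,b\in\mathcal O(T)\otimes K'$ with $b(t)=1$. Since $\hat z$ has coefficients in $K$, applying a $K$-linear retraction $K'\to K$ gives a relation of the same form over $K$.

Do this for all generic points of $Y$, and clear denominators. We obtain $a,b\in R$ such that $b\hat z=a$ in $\widehat R$ and $b(t,\cdot)$ is a nonzerodivisor of $\mathcal O(Y)$. Then $b$ is a nonzerodivisor of $\widehat R$. Faithful flatness gives $a\in bR'$, which proves the claim.

As $\mathcal O(Z')$ is finitely generated, we obtain a morphism $f':\Omega\to Z'$ on a neighborhood $\Omega$ of $\{t\}\times Y$. The morphisms $f'\circ(\mathrm{id}\times p)$ and $f\circ(\mathrm{id}\times g)$ agree on every $T_n\times X$. By Krull's intersection theorem, they agree on a neighborhood of $\{t\}\times X$. Such a neighborhood is dense in $T\times X$, so they agree on the whole preimage of $\Omega$. ∎

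### 3.2 Sufficient homomorphisms

In this subsection, we make precise what it means for a homomorphism to retain all that matters about the middle factor of a long product. For $c=(c_1,\dots,c_N)\in M^N$, write $\bar c=c_1\cdots c_N$.

**Definition 1.** Let $V$ be a component of $M$. A *context of length $N$* for $V$ is a pair $(c,d)\in M^N\times M^N$ such that all $c_i$, all $d_i$ and the set $\bar cV\bar d$ are contained in $M_J$ for one and the same $\mathcal J$-class $J$ of $F$.

These contexts form a union $C_N(V)$ of components of $M^{2N}$. For $v\in V$, any product of consecutive terms of $c_1,\dots,c_N,v,d_1,\dots,d_N$ that involves some $c_i$ or $d_i$ lies in $M_J$. If $N$ is as in Proposition 1, we may therefore write
$$\bar c=c'ec'',\qquad\bar d=d'fd'',\qquad\text{with }\ ec''Vd'f\subseteq W(e,f),\tag{2}$$
for some idempotents $e,f\in M_J$. By Proposition 2, we may choose $e,f\in\mathcal E$.

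Consider a homomorphism of algebraic monoids $\rho:M\to L$, together with a homomorphism $\pi:L\to F$ such that $\pi\circ\rho=\pi$. Let $L_V$ be the closure of $\rho(V)$.

**Definition 2.** We say that $\rho$ is *sufficient* if there is $N\ge1$ such that, for every component $V$ and every $(c,d)\in C_N(V)$, the morphism $V\to M$, $v\mapsto\bar cv\bar d$, factors through $\rho:V\to L_V$.

**Proposition 5.** *If $\rho$ is sufficient and $N$ is as in Definition 2, then the product $C_{2N}(V)\times V\to M$ factors through a morphism $C_{2N}(V)\times L_V\to M$.*

*Proof.* Write a component of $C_{2N}(V)$ as $T'\times T$, where $T$ records the $N$ inner terms on each side and $T'$ the outer terms. Then $T\subseteq C_N(V)$. The product $g:T\times V\to M$ takes values in a component $V'$, and $T'\subseteq C_N(V')$. Put $W=\operatorname{Spec}_L\rho_*\mathcal O_{V'}$.

The morphism $\rho\circ g$ factors through $T\times L_V$, since $\rho$ is a homomorphism. Each $g(t,\cdot)$ factors through $L_V$ by assumption. By Lemma 4, the composite $T\times V\to V'\to W$ factors through $T\times L_V$.

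Next, consider the product $f:T'\times V'\to M$. Each $f(t',\cdot)$ factors through $L_{V'}$, and hence through $W$. We conclude by Lemma 5, with $X=T\times V$ and $Y=T\times L_V$. ∎

### 3.3 Expansions

We now construct the covers. Let $T$ be an algebraic monoid with a homomorphism $\pi:T\to F$, and let $\varphi:U\to T$ be a morphism from a variety. Consider sequences
$$(t_0,u_1,t_1,\dots,u_m,t_m),\qquad m\ge0,\quad t_i\in T,\quad u_i\in U.$$
Map each entry to $F$ by $\pi$ or $\pi\varphi$. Reading from the left, the partial products generate a decreasing chain of right ideals, starting with $F$. Call an entry *critical* if the ideal decreases strictly there. A noncritical entry stays noncritical when further entries are put on the left, since $xyF=xF$ implies $zxyF=zxF$.

The sequences in which no $t_i$ is critical form an abstract monoid: one concatenates two sequences and multiplies the two adjacent entries in $T$. To *reduce* such a sequence, replace $t_{i-1},u_i,t_i$ with $t_{i-1}\varphi(u_i)t_i$ for each noncritical $u_i$. This does not change the partial products at the remaining entries. By the above observation, reducing a concatenation gives the same result whether or not its two parts were reduced first.

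**Definition 3.** The *right expansion* $T^r$ is the monoid of reduced sequences, the law being concatenation followed by reduction. The *left expansion* $T^l$ is defined symmetrically.

A reduced sequence has $m<|F|$, and being critical depends only on the components of the entries. So $T^r$ is a union of components of $\bigsqcup_{m<|F|}T\times(U\times T)^m$, and it is an algebraic monoid. Taking the product of all entries gives a homomorphism $T^r\to T$, $x\mapsto\bar x$. The morphism $\varphi$ lifts to $T^r$ by sending $u$ to the reduction of $(1,u,1)$.

Return to $\rho:M\to L$. Let $U$ be the disjoint union of finitely many affine open subsets covering $S$. Let $U^*$ be the free monoid on the points of $U$, whose elements we call *words*, and let $\mathrm{ev}:U^*\to M$ be the product map. We define monoids $T_n$ and homomorphisms $\varphi_n:U^*\to T_n$ as follows. Put $\varphi_0=\rho\circ\mathrm{ev}$, and let $T_0$ be the closure of its image. Let $\varphi_{n+1}$ be the lift of $\varphi_n$ to $T_n^r$ for even $n$, and to $T_n^l$ for odd $n$. Let $T_{n+1}$ be the closure of its image. We obtain homomorphisms
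$$\theta_n:T_n\longrightarrow T_{n-1}\longrightarrow\cdots\longrightarrow T_0\subseteq L .$$

**Lemma 6.** *Let $\varepsilon$ be an idempotent of $T_n$.*

(i) *If $x\in T_n$ and $\theta_n(x)=\theta_n(\varepsilon)$, then $\varepsilon x\varepsilon=\varepsilon$.*

(ii) *The restriction of $\theta_n$ to the maximal subgroup $G_\varepsilon$ is an immersion.*

*Proof.* Both properties of a homomorphism are inherited by restrictions to closed submonoids and by composites. For composites in (i), apply the property of the second map to the image of $x$, and then that of the first map to $\varepsilon x\varepsilon$. By symmetry, it suffices to treat $T^r\to T$.

Write $\varepsilon=(t_0,u_1,\dots,u_m,t_m)$. If $\pi(\varepsilon x)F=\pi(\varepsilon)F$, no entry of $x$ is critical in the concatenation, so
$$\varepsilon x=(t_0,u_1,\dots,u_m,t_m\bar x).$$
For $\bar x=\bar\varepsilon$, this gives $\varepsilon x=\varepsilon\varepsilon=\varepsilon$. For $x\in G_\varepsilon$, it expresses $x=\varepsilon x$ as a regular function of $\bar x$. ∎

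**Theorem 1.** *Assume that $\rho$ is sufficient. For large $n$, there is a homomorphism $q:T_n\to M$ with $q\circ\varphi_n=\mathrm{ev}$. It restricts to a surjective homomorphism from $\widetilde S=T_n\setminus\{1\}$ to $S$, with the following properties.*

(i) *It has sections locally for the Zariski topology.*

(ii) *It induces an isomorphism $G_\varepsilon\to G_{q(\varepsilon)}$ for every idempotent $\varepsilon$.*

(iii) *It induces an isomorphism between the ordered sets of regular $\mathcal J$-classes.*

*Proof.* Say that a map from a set of words $\Lambda$ to a variety has *level $n$* if it equals $\psi\circ\varphi_n$ for a morphism $\psi$ defined on the closure of $\varphi_n(\Lambda)$. It then has every higher level. If $\Lambda$ is partitioned by a map of level $n$ to a finite set, the closures of the images of the parts are disjoint. So a map that has level $n$ on each part has level $n$ on $\Lambda$. We write $\pi(w)$ for $\pi(\mathrm{ev}(w))$.

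**Step 1:** cutting words. The first letter of a nonempty word $w$ is critical. Cutting at the last critical letter $u$ gives
$$w=p\,u\,w',\qquad\pi(w)F=\pi(pu)F\subsetneq\pi(p)F .$$
Thus $\pi(pu)$ is $\mathcal J$-equivalent to $\pi(w)$, while $\pi(p)$ is strictly above it, by stability. The triple $(\varphi(p),u,\varphi(w'))$ is read off from the image of $w$ in $T^r$ by a morphism. There is a symmetric cut $w=w'\,u\,p$, read off from $T^l$. For either cut and any $n$, the map
$$w\longmapsto(\varphi_n(p),u,\varphi_n(w'))$$
therefore has level $n+2$.

**Step 2:** we show that $\mathrm{ev}$ has some level on the set $\Lambda_J$ of words with $\pi(w)\in J$, by descending induction on the $\mathcal J$-class $J$. The set $\Lambda_{\{1\}}$ consists of the empty word. Let $J\ne\{1\}$, and assume that $\mathrm{ev}$ has level $n$ on $\Lambda_{J'}$ for all $J'$ strictly above $J$.

Let $N$ be as in Definition 2. Starting from $w_0=w\in\Lambda_J$, make $2N$ successive cuts $w_{i-1}=p_iu_iw_i$, and then $2N$ successive cuts $w_{i-1}=w_iu_ip_i$. Stop early if $\pi(w_i)\notin J$. Let $b_i$ be the value under $\mathrm{ev}$ of the removed piece, $p_iu_i$ or $u_ip_i$. Then $b_i\in M_J$, and $\pi(p_i)$ is strictly above $J$.

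Put $n'=n+8N$. By Step 1, the number $\ell$ of cuts and the element $\pi(w_\ell)$ have level $n'$, so we may assume that they are constant. The maps sending $w$ to $u_i$, $\varphi_n(p_i)$ and $\varphi_n(w_\ell)$ then have level $n'$. By the induction hypothesis, so do the maps $w\mapsto b_i$.

If $\pi(w_\ell)\notin J$, then $\pi(w_\ell)$ is strictly above $J$. So $w\mapsto\mathrm{ev}(w_\ell)$ has level $n'$, and hence so does $\mathrm{ev}$. Otherwise $\ell=4N$ and
$$\mathrm{ev}(w)=b_1\cdots b_{2N}\,v\,b_{4N}\cdots b_{2N+1},\qquad v=\mathrm{ev}(w_\ell).$$
The $b_i$ form a context of length $2N$ for the component of $v$. By Proposition 5, $\mathrm{ev}(w)$ is obtained by a morphism from the $b_i$ and $\rho(v)=\varphi_0(w_\ell)$. So it has level $n'$ again.

**Step 3:** properties of the cover. As $F$ is finite, Step 2 gives a morphism $q:T_n\to M$ with $q\varphi_n=\mathrm{ev}$ for large $n$. By density, $q$ is a homomorphism and $\rho q=\theta_n$. The only point of $T_n$ above $1\in F$ is $1$, so $\widetilde S$ is a closed subsemigroup mapping to $S$. The morphism $\varphi_n|_U$ gives (i), and surjectivity.

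By Lemma 6 (ii), $q$ is an immersion on $G_\varepsilon$. Let $g\in G_{q(\varepsilon)}$, and lift $g,g^{-1}$ to $x,x'\in\varepsilon\widetilde S\varepsilon$. Lemma 6 (i) gives $xx'=x'x=\varepsilon$. So $x\in G_\varepsilon$, which proves (ii).

Finally, let $\varepsilon,\delta$ be idempotents with $q(\varepsilon)$ below $q(\delta)$. Then $q(\varepsilon)=q(x\delta y)$ for some $x,y$, so $\varepsilon=\varepsilon x\delta y\varepsilon$ is below $\delta$. Since idempotents lift by (B1), this proves (iii). ∎

## 4 Structure of algebraic semigroups

### 4.1 Chevalley's theorem

It remains to find sufficient homomorphisms. Our first choice gives a cover with the same subgroups.

**Theorem 2.** *Let $S$ be an algebraic semigroup. There are an algebraic semigroup $\widetilde S$ and a surjective homomorphism $q:\widetilde S\to S$ such that every component of $\widetilde S$ has an affine morphism to an abelian variety of the class $\mathcal V$. Moreover, $q$ has Zariski local sections, maps maximal subgroups isomorphically onto maximal subgroups, and identifies the ordered sets of regular $\mathcal J$-classes.*

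*Proof.* We first factor $\alpha$ as $M\xrightarrow{\rho}L\to A$, with $L$ affine over $A$, so that $\rho$ is a closed immersion on each $W(e,f)$ with $e,f\in\mathcal E$. Given such a pair, the scheme
$$W'=\{(a,w)\in A\times W(e,f)\mid\alpha(w)=\alpha(e)\,a\,\alpha(f)\}$$
is affine over $A$ by Proposition 3. The map $x\mapsto(\alpha(x),exf)$ is an $A$-morphism to $W'$, defined on the union of those components of $M$ on which $exf\in W(e,f)$. By Proposition 4, we may choose $L$ so that these finitely many morphisms factor through the corresponding components of $L$. Then $\rho|_{W(e,f)}$ has a left inverse on those components, and hence is a closed immersion.

We check that $\rho$ is sufficient. Take $N$ as in Proposition 1, and decompose a context $(c,d)\in C_N(V)$ as in (2), with $e,f\in\mathcal E$. Since $\rho(W(e,f))$ is closed, it contains $\rho(ec'')L_V\rho(d'f)$. The required factorization is
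$$L_V\longrightarrow M,\qquad l\longmapsto c'\cdot(\rho|_{W(e,f)})^{-1}\bigl(\rho(ec'')\,l\,\rho(d'f)\bigr)\cdot d''.$$

Now apply Theorem 1. The variety $\widetilde S$ is closed in a finite disjoint union of products of copies of $L$ and $U$. As $U$ is affine and $L$ is affine over $A$, the assertion on components follows. ∎

By Lemma 2, the assertion on components means that $\widetilde S$ has an affine homomorphism to a complete semigroup whose components are abelian varieties of the class $\mathcal V$.

**Corollary 1.** *For an algebraic semigroup $S$, the following are equivalent:*

(i) *All subgroups of $S$ are affine.*

(ii) *$S$ is a quotient of a linear algebraic semigroup.*

(iii) *$S$ has a finite-dimensional linear representation that is faithful on every subgroup.*

*In that case, the cover in* (ii) *may be chosen with all the properties of Theorem 2.*

*Proof.* Under (i), the monoid $A$ is finite. So $L$ and $T_n$ are affine, and hence linear. This gives (ii) and the last assertion. The homomorphism $\rho$ satisfies (iii), by Lemma 6 (ii), Theorem 1 (ii) and the lifting of idempotents. Clearly (iii) implies (i).

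Assume (ii), and let $T$ be the preimage of a subgroup $G$ in a linear cover. By (B1), $\varepsilon T\varepsilon$ is a group for some idempotent $\varepsilon$. This group is quasi-affine, hence affine, and it maps onto $G$. So $G$ is affine. ∎

**Remark 1.** Corollary 1 gives a common form for all laws with affine subgroups, on any variety $S$. Given a finite affine open cover $S=\bigcup U_i$, there are morphisms $r_i:U_i\to\mathrm{Mat}_n$ and a single morphism $q$, defined on the closed semigroup generated by their images, such that
$$s_1\cdots s_m=q\bigl(r_{i_1}(s_1)\cdots r_{i_m}(s_m)\bigr)$$
for all $m\ge1$ and all $s_j\in U_{i_j}$.

**Example 1.** Let a connected algebraic group $G$ act on a variety $X$. Extend the group law and the action to a law on $S=G\sqcup X$ by setting $xs=x$ for $x\in X$ and $s\in S$. Let $U'$ be the disjoint union of the members of a finite affine open cover of $X$. The same construction for the $G$-variety $G\times U'$ gives a cover $G\sqcup(G\times U')\to S$ as in Theorem 2.

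For $G=\mathrm{PGL}_2$ and $X=\mathbb P^1$, all subgroups of $S$ are affine, but every linear representation contracts $X$. So the passage to a cover cannot be avoided.

If $G$ is an abelian variety acting nontrivially, then the preimage of $X$ in a cover is never affine, although the subgroups contained in $X$ are trivial. Indeed, the cover contains an anti-affine group mapping onto $G$, and such a group acts trivially on any affine variety. So abelian varieties must be allowed in components where $S$ has no nontrivial subgroup.

### 4.2 Rosenlicht's theorem

We finally separate the linear part from the commutative part. As for groups, this requires anti-affine groups in place of abelian varieties, and the cover may enlarge the subgroups.

**Definition 4.** A *semigroup of anti-affine groups* is an algebraic semigroup $Q$ in which every component $Q_x$ has a structure of anti-affine algebraic group, and every multiplication map $Q_x\times Q_y\to Q_{xy}$ is a homomorphism of groups.

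Such a semigroup is given by a finite semigroup, commutative groups $Q_x$, and compatible homomorphisms $Q_x\to Q_{xy}\leftarrow Q_y$. For $e\in\mathcal E$, let $Z_e=(G_e^o)_{\rm ant}$, where $G_e^o$ is the neutral component of $G_e$.

**Theorem 3.** *Every algebraic semigroup $S$ is a quotient of a closed subsemigroup of $\mathrm{Mat}_n\times Q$, for some integer $n$ and some semigroup of anti-affine groups $Q$. The components of $Q$ may be taken to be products of the groups $Z_e$.*

*Proof.* We attach to the elements of $S$ matrices with entries in $Z_e\sqcup\{0\}$, in the spirit of Schützenberger's representations of finite semigroups. We then show that these matrices and a linear representation together form a sufficient homomorphism.

**Step 1:** construction of the matrices. Fix $e\in\mathcal E\setminus\{1\}$. Let $K$ be its component, and put $G=G_e^o$. Take $\alpha(e)$ as the origin of $A(K)$. By (1),
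$$\alpha(\gamma x)=\alpha(\gamma)+\alpha(x)\qquad(\gamma\in G,\ x\in eK).\tag{3}$$
So $B=\alpha(G)$ is an abelian subvariety of $A(K)$. It equals $\alpha(Z_e)$, since $G=G_{\rm aff}Z_e$.

The set $P=\{(a,y)\in eM\times Me\mid ay\in G\}$ is open in $eM\times Me$. Write $(a,y)\sim(a',y')$ if
$$\pi(a)=\pi(a'),\qquad\pi(y)=\pi(y'),\qquad\alpha(ay')\in B .$$
By (1), this is an equivalence relation on $P$. Its classes are open, since $ay'\in G$ for $y'$ near $y$. So there are finitely many classes $P_i$. Choose representatives $(a_i,y_i)$. Replacing $a_i$ with $(a_iy_i)^{-1}a_i$, we may assume that $a_iy_i=e$.

For $s\in S$ and $\gamma\in Z_e$, write $i\xrightarrow{s,\gamma}j$ if
$$\pi(a_is)=\pi(a_j),\qquad\pi(sy_j)=\pi(y_i),\qquad\alpha(a_isy_j)=\alpha(\gamma).$$
This is a closed condition on $(s,\gamma)$. Say that $s$ *joins* $i$ to $j$ if $(a,sy)\in P_i$ and $(as,y)\in P_j$ for some $a\in eM$ and $y\in Me$. This is an open condition on $s$. We record four properties.

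(a) *If $i\xrightarrow{s,\gamma}j\xrightarrow{s',\gamma'}l$, then $i\xrightarrow{ss',\gamma\gamma'}l$.* The conditions on $\pi$ are immediate. Since $\alpha(a_jy_j)=0$, formula (1) gives $\alpha(a_iss'y_l)=\alpha(a_isy_j)+\alpha(a_js'y_l)$.

(b) *In* (a)*, the index $j$ is determined by $i,s,s',l$.* If $j'$ is another such index, then $\pi(a_j)=\pi(a_{j'})$ and $\pi(y_j)=\pi(y_{j'})$. By (1), $\alpha(a_jy_{j'})=\alpha(a_isy_{j'})-\alpha(a_isy_j)\in B$. So $j=j'$.

(c) *If $s$ joins $i$ to $j$, then $i\xrightarrow{s,\gamma}j$ for some $\gamma$.* The conditions on $\pi$ are again immediate. By (1), $\alpha(a_isy_j)=\alpha(a_isy)+\alpha(asy_j)-\alpha(asy)$, and each term lies in $B$.

(d) *If $ss'$ joins $i$ to $l$, then for some $j$, the element $s$ joins $i$ to $j$ and $s'$ joins $j$ to $l$.* Take for $P_j$ the class of $(as,s'y)$.

Let $S_e^\sharp$ be the variety of pairs $(s,g)$, where $s\in S$ and $g=(g_{ij})$ is a matrix with entries in $Z_e\sqcup\{0\}$, subject to the following closed conditions:

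- if $g_{ij}\ne0$, then $i\xrightarrow{s,g_{ij}}j$;
- if $g_{ij}=0$, then $s$ does not join $i$ to $j$.

Given two such pairs, (b) shows that each entry of the matrix product $gg'$ has at most one nonzero term. So $gg'$ is defined, and $(ss',gg')\in S_e^\sharp$ by (a) and (d). Thus $S_e^\sharp$ is an algebraic semigroup. It maps onto $S$ by (c).

Let $Q_e$ be the set of all matrices with entries in $Z_e\sqcup\{0\}$ whose pattern of zeros occurs in $S_e^\sharp$. Under matrix multiplication, it is a semigroup of anti-affine groups. Let $S^\sharp$ be the reduced fiber product of the $S_e^\sharp$ over $S$. It is a closed subsemigroup of $S\times\prod_eQ_e$ that maps onto $S$.

Put $M^\sharp=S^\sharp\sqcup\{1\}$ and $Q_0=(\prod_eQ_e)\sqcup\{1\}$. Let $p:M^\sharp\to M$ be the projection, and $F^\sharp$ the monoid of components of $M^\sharp$.

**Step 2:** we construct an affine monoid $L_0$ and a sufficient homomorphism $M^\sharp\to L_0\times Q_0$, whose second component is the projection.

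Take $N$ as in Proposition 1 for $M^\sharp$. Let $V\neq\{1\}$ be a component of $M^\sharp$, and $(c,d)\in C_N(V)$. The $Q_0$-coordinate of $\bar cv\bar d$ is a regular function of that of $v$, so we only need to consider $p(\bar cv\bar d)$.

As in (2), write $\bar c=c'\varepsilon c''$ and $\bar d=d'\delta d''$, where the idempotents $\varepsilon,\delta$ lie above the $\mathcal J$-class of the context in $F^\sharp$. By Proposition 2, write
$$p(\varepsilon)=ya,\quad ay=e\in\mathcal E,\qquad p(\delta)=y'a',\quad a'y'=f\in\mathcal E .$$
Put $x=a\,p(c'')\in eM$ and $t=p(d')\,y'\in Mf$. Then $x\,p(V)\,t\subseteq W(e,f)$, and
$$p(\bar cv\bar d)=p(c')\,y\cdot x\,p(v)\,t\cdot a'\,p(d'').\tag{4}$$

Let $P_i$ be the class of $(a,y)$. Then $p(\varepsilon)$ joins $i$ to $i$, so the matrix of $\varepsilon$ in $Q_e$ has a nonzero $(i,i)$ entry. By stability in $F^\sharp$, there is $z\in M^\sharp$ such that $\varepsilon c''V\bar dz$ lies in the component of $\varepsilon$. Patterns of zeros are constant on components. Hence there are indices $j,l$ such that the $(i,j)$ entry of $\varepsilon c''$, the $(j,l)$ entry of every $v\in V$, and the $(l,i)$ entry of $\bar dz$ are all nonzero.

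Let $\gamma:V\to Z_e$ be the $(j,l)$ entry. By the definition of $S_e^\sharp$ and (3), we have
$$\pi(a_j)=\pi(x),\qquad\pi(y_l)\in\pi(t)F,\qquad\alpha\bigl(\gamma(v)^{-1}a_j\,p(v)\,y_l\bigr)=\alpha(e).$$
Both $\pi(y_l)$ and $\pi(t)$ are $\mathcal J$-equivalent to $\pi(e)$. By stability, $\pi(t)=\pi(y_lt')$ for some $t'\in Mf$.

Let $X$ be the component of $x$ in $eM$, and $Y$ that of $t$ in $Mf$. As $eM$ and $Mf$ are retracts of $M$, we have $a_j\in X$ and $y_lt'\in Y$. Consider
$$h:X\times Y\times V\longrightarrow W(e,f),\qquad(x_1,t_1,v)\longmapsto\gamma(v)^{-1}x_1\,p(v)\,t_1 .$$
At $(x_1,t_1)=(a_j,y_lt')$, the value of $\alpha\circ h$ is $\alpha(e)\alpha(t')$, independently of $v$. By (1), $\alpha\circ h$ is independent of $v$ for all $(x_1,t_1)$. So $h$ defines a morphism over $X\times Y$ to
$$(X\times Y)\times_AW(e,f),$$
which is affine over $X\times Y$ by Proposition 3.

Cover $X\times Y$ by finitely many affine open subsets $O$. Above each of them, generators of the algebra of this fiber product pull back to elements of $\mathcal O(O)\otimes\mathcal O(V)$. Hence there are finitely many functions on $V$ such that every $h(x_1,t_1,\cdot)$ factors through the spectrum of any subalgebra of $\mathcal O(V)$ containing them.

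There are only finitely many choices of $(V,e,f,\gamma,X,Y)$. Proposition 4, applied to $M^\sharp\to F^\sharp$, gives an affine monoid $L_0$ whose algebra contains all the resulting functions. Since $x\,p(v)\,t=\gamma(v)\,h(x,t,v)$, formula (4) shows that $M^\sharp\to L_0\times Q_0$ is sufficient.

**Step 3:** we show that expansions preserve the product form. Let $T$ be a closed submonoid of $T'\times Q'$, where $T'$ is affine, $Q'$ is a monoid of anti-affine groups, and $T\to F^\sharp$ is the restriction of a homomorphism $T'\to F^\sharp$. Let $\varphi:U\to T$ be a morphism with $U$ affine.

Form the right expansion $\widehat Q$ of $Q'\times F^\sharp$, taking for the variety of letters $Q'\times F^\sharp$ itself. Its components are products of components of $Q'$, and its law consists in multiplying adjacent entries. So $\widehat Q$ is a monoid of anti-affine groups. Projecting each entry defines a closed immersion
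$$T^r\longrightarrow (T')^r\times\widehat Q .$$
It is a homomorphism, since it preserves critical and noncritical entries. The monoid $(T')^r$ is affine. The same argument applies to left expansions.

By induction, every monoid $T_n$ attached to $M^\sharp\to L_0\times Q_0$ is closed in the product of a linear monoid and a monoid of anti-affine groups, whose components are products of the $Z_e$. By Theorem 1, $T_n\setminus\{1\}$ maps onto $S^\sharp$ for large $n$, and hence onto $S$. ∎
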